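\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}

\begin{document}

\title{\Large\bf Periodic 3-manifolds: direct proofs of the surgery theorem and of the homology criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Przytycki and Sokolov proved that a closed oriented 3-manifold $M$ has a $\Z_p$-action whose fixed set is a circle exactly when it is a surgery on a $p$-periodic link with freely permuted components. We prove this by showing that $M$ comes from $S^3$ by regluing $p$ cyclically permuted handlebodies. No surgery link has to be corrected and no knot has to be untied. We also give a half-page proof, independent of surgery, of their theorem that $H_1(M;\Z_p)\not\cong\Z_p$ when $p$ is odd.
\end{abstract}

\noindent{\large\bf 0. Introduction}

\medskip
Lickorish's proof [Li] of the Lickorish--Wallace surgery theorem ([Li], [Wa]) has two ingredients. A closed oriented 3-manifold differs from $S^3$ by the regluing of a handlebody, and such a regluing is a surgery. In Section 1 we show that the first ingredient has a periodic version. This gives the following result of Przytycki and Sokolov [P-S], whose numbering we keep for the two main theorems.

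\medskip\noindent
{\sc Theorem 1.1.} {\it For a prime $p$ and a closed connected oriented 3-manifold $M$, the following are equivalent:

(a) $\Z_p$ acts on $M$ with a circle as its fixed point set;

(b) $M$ is obtained by surgery on a $p$-periodic framed link in $S^3$ whose components are permuted freely by $\Z_p$.}

\medskip
The case of homology spheres is treated in [G-K-P], and Sakuma [Sa] extended the theorem to all orientation preserving periodic maps. His proof is the simplest earlier one known to us (we rely on the account of it in [Mo, Section 4]). All three papers build the link in three stages. They apply the Lickorish--Wallace theorem to the orbit space, move the resulting link across the branch knot until its components lift, and untie the branch knot by further surgeries.

We replace these stages by the construction of one surface (Lemma 1.3). It is applied in the same way to $M$ and to $S^3$, and it shows that the two actions agree outside $p$ disjoint handlebodies. The link appears only at the end, inside these handlebodies, so its components are permuted freely for a trivial reason. We use no link diagrams, Kirby moves or dual links, and the Lickorish--Wallace theorem is not assumed. For a reader who takes that theorem for granted, Sakuma's argument is also brief in this case, and what we save over it is stages and prerequisites rather than lines.

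The tools in Lemma 1.3 are old. The 2-chain it starts from is that of [P-S, Lemma 1.6], and the idea of adjusting a curve by meridians is in [P-S] and [Sa]. Representing classes mod $p$ by surfaces with $p$ sheets meeting along a curve is standard (compare [G-Q]), as is tubing a Seifert surface until its complement is a handlebody.

In Section 2 we prove the other main result of [P-S].

\medskip\noindent
{\sc Theorem 2.1.} {\it Let $p$ be an odd prime, and let $\Z_p$ act on a closed connected oriented 3-manifold $M$ with a circle as its fixed point set. Then $H_1(M;\Z_p)\not\cong\Z_p$.}

\medskip
The original proof uses Theorem 1.1, a theorem of H.~Murakami on algebraically split links, and two lemmas on circulant matrices. Sikora [Si] derived the result from a general parity theorem, proved by means of Poincar\'e duality in the spectral sequence of the action. A proof by J.~Davis and K.~Bloch is mentioned in [P-S]; we have not seen it. Like Sikora's, our proof rests on duality and skew-symmetry, but it needs only one cup product in a knot exterior.

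\bigskip
\noindent{\large\bf 1. Periodic 3-manifolds differ from $S^3$ in $p$ handlebodies}

\medskip
Manifolds and actions are smooth, corners are rounded without comment, and all surgeries are integral.

\medskip
\noindent{\bf 1.1 Periodic links and periodic manifolds.}

\medskip\noindent
{\sc Definition.} A closed connected oriented 3-manifold with a $\Z_p$-action is {\it $p$-periodic} if the fixed point set is a circle, called the {\it axis}. A framed link in $S^3$ is {\it $p$-periodic} if it is invariant under such an action and misses the axis. It is {\it strongly $p$-periodic} if, moreover, its components are permuted freely.

\medskip
The implication (b) $\Rightarrow$ (a) is immediate. The action on the exterior of a strongly $p$-periodic link extends over the surgery solid tori by permuting them freely, and no new fixed points arise.

Now let $M$ be $p$-periodic with axis $\gamma$. Since $p$ is prime, the action is free off $\gamma$. On a tubular neighborhood $S^1\times D^2$ of $\gamma$, a suitable generator $t$ acts by $(w,z)\mapsto(w,e^{2\pi i/p}z)$. Hence $N=M/\Z_p$ is a closed oriented 3-manifold, and near $\gamma$ the projection $h\colon M\to N$ has the form $(w,z)\mapsto(w,z^p)$. Put $K=h(\gamma)$ and let $\mu$ be its positive meridian. Over $N-K$ the map $h$ is a regular covering. Identifying $t$ with $1\in\Z_p$, we write its monodromy as
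$$\phi\colon H_1(N-K)\to\Z_p,\qquad \phi(\mu)=1 .$$

The only fact about surgery that we need is the following.

\medskip\noindent
{\sc Theorem 1.2} (Lickorish [Li]). {\it Let $W$ be a handlebody in an oriented 3-manifold. Cutting $W$ out and regluing it by an orientation preserving homeomorphism of $\partial W$ has the same effect as surgery on some framed link in the interior of $W$. The two results are identified by the identity outside $W$.}

\medskip\noindent
This is the twist theorem together with its usual interpretation. The gluing map is a product of Dehn twists, and each twist is realized by surgery on a curve in its own level of a collar of $\partial W$.

\bigskip
\noindent{\bf 1.2 A surface that cuts the covering.}

\medskip\noindent
{\sc Lemma 1.3.} {\it Let $M$ be $p$-periodic. There are a knot $C\subset N-K$ and disjoint tubular neighborhoods $V_K$, $V_C$, with positively oriented coordinates $(w,z)\in S^1\times D^2$, with the following property. For every sufficiently large $g$, the manifold $E=N-{\rm int}(V_K\cup V_C)$ contains a properly embedded, connected, cooriented surface $F$ of genus $g$ such that:
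\begin{enumerate}
\item[(1)] $\partial F$ is given by $z=1$ on $\partial V_K$ and by $z^p=1$ on $\partial V_C$, and is cooriented by increasing $\arg z$;
\item[(2)] $\phi(a)\equiv a\cdot F\pmod p$ for every loop $a$ in $E$;
\item[(3)] $E$ cut open along $F$ is a handlebody.
\end{enumerate}}

\noindent
{\sc Proof.} By the duality $H^1(N-K;\Z_p)\cong H_2(N,K;\Z_p)$, the map $\phi$ is the intersection number mod $p$ with an integral 2-chain $S$ whose boundary is congruent to $\phi(\mu)K=K$. Thus
$$\partial S=K+pC$$
for an integral 1-cycle $C$. By adding $p$ times a 2-chain to $S$, we can replace $C$ by any knot in $N-K$ homologous to it in $N$. Since $\mu$ bounds in $N$ and $\phi(\mu)=1$, we can choose this knot with $\phi(C)=0$.

Intersection with $S$ defines a homomorphism $\psi\colon H_1(E)\to\Z$ that reduces to $\phi$. Its values on the meridians of $K$ and $C$ are $1$ and $p$, and its value on a longitude of $C$ is divisible by $p$. So each of the two knots has a longitude killed by $\psi$. Choose the coordinates so that these longitudes are the curves $z=1$. Then $\psi$ is induced by a map $f\colon E\to S^1$ equal to $z$ on $\partial V_K$ and to $z^p$ on $\partial V_C$. Make $f$ transverse to $1$ and put $F=f^{-1}(1)$. This surface satisfies (1) and (2).

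The remaining properties are obtained by adding tubes. A tube may be added along any arc that has its interior off $F$ and meets $F$ from sides of the same sign at its two ends. This preserves (1) and (2).

Let $F_0$ be the component of $F$ that meets $V_K$. If $F\ne F_0$, some other component is joined to $F_0$ by an arc with interior off $F$. The arc can be made to reach $F_0$ from either side, because $\mu$ leads from one side of $F_0$ to the other without meeting $F$ in between. Hence tubes make $F$ connected.

Let $B$ be $E$ cut open along $F$. Its boundary consists of two copies $F_+$, $F_-$ of $F$ joined by annuli, so $\partial B$ and $B$ are connected. Take a handle decomposition of $B$ without 3-handles. The cocores of the 2-handles are arcs, and drilling them out leaves a handlebody. Slide their ends into $F_+$ and add tubes along them. Each tube changes $B$ by drilling out the arc and attaching a 1-handle, the inside of the tube, to $F_-$. So $B$ becomes a handlebody. A further tube along a small unknotted arc keeps it a handlebody and raises the genus of $F$ by one. \hfill$\Box$

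\bigskip
\noindent{\bf 1.3 Proof of Theorem 1.1.}

\medskip
It remains to prove (a) $\Rightarrow$ (b). Apply Lemma 1.3, with the same large $g$, to $M$ and to $S^3$ with the rotation through $2\pi/p$. Primes will mark the objects that belong to $S^3$. Write $N=P\cup B$, where
$$P=V_K\cup V_C\cup(F\times[-1,1])$$
and $B$ is the complementary handlebody.

By (1), the coordinates identify $V_K\cup V_C$ with $V_{K'}\cup V_{C'}$ and $\partial F$ with $\partial F'$, preserving orientations. The surfaces $F$ and $F'$ are connected and have the same genus. So the identification extends over them, and then to an orientation preserving homeomorphism $P\to P'$. Every loop in $P-K$ can be pushed into $P\cap E$, so by (2) this homeomorphism carries $\phi$ to $\phi'$. It therefore lifts to the coverings, and the lift extends by continuity over the axes to an equivariant homeomorphism
$$h^{-1}(P)\longrightarrow h'^{-1}(P').$$

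Loops in $B$ miss $F$, so by (2) the covering is trivial over $B$. Thus the rest of $M$ consists of $p$ disjoint handlebodies, permuted cyclically, and the same is true of the rest of $S^3$. The homeomorphism above matches their boundaries. Consequently $M$, with its action, is obtained from $S^3$ by regluing a handlebody $W$ that is disjoint from its translates, and regluing the translates in the corresponding way.

By Theorem 1.2, the regluing of $W$ is surgery on a framed link $L_0\subset{\rm int}\,W$. Hence $M$ is surgery on
$$L=L_0\cup tL_0\cup\dots\cup t^{p-1}L_0 .$$
This link is strongly $p$-periodic, since the handlebodies $t^kW$ are disjoint. \hfill$\Box$

\medskip\noindent
{\sc Remark 1.4.} The proof recovers the given action on $M$ from the standard rotation of $S^3$. Primality was used only to know that the action is free off the axis. Under that assumption the proof works for cyclic groups of any order.

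\bigskip
\noindent{\large\bf 2. The homology criterion}

\medskip
This section uses only the notation of 1.1. All cohomology has coefficients in $\Z_p$.

\medskip
\noindent{\bf 2.1 The exterior of the branch knot.}

\medskip
Let $X$ be the exterior of $K$ in $N$, and put $G=\pi_1(X)$. Regard $\mu$ as an element of $G$ and $\phi$ as an element of $H^1(X)={\rm Hom}(G,\Z_p)$. The group $G_0=\ker\phi$ is the fundamental group of the exterior of $\gamma$ in $M$, and $\mu^p$ is a meridian of $\gamma$. Therefore
$$H^1(M)=\{\,y\in{\rm Hom}(G_0,\Z_p)\ :\ y(\mu^p)=0\,\}.$$
Every element of $G$ has the form $a\mu^k$ with $a\in G_0$.

\bigskip
\noindent{\bf 2.2 Proof of Theorem 2.1.}

\medskip
Suppose that $H^1(M)\cong\Z_p$. Conjugation by $\mu$ induces an automorphism of this group whose order divides both $p$ and $p-1$. Hence
$$y(\mu a\mu^{-1})=y(a)\qquad\mbox{for all } y\in H^1(M),\ a\in G_0.\eqno(*)$$
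It follows that each $y\in H^1(M)$ extends uniquely to a homomorphism on $G$ that kills $\mu$, namely $a\mu^k\mapsto y(a)$. Conversely, such a homomorphism restricts to an element of $H^1(M)$. So the classes in $H^1(X)$ that kill $\mu$ form a line. Let $x$ span it.

We claim that $\phi\smile x=0$ in $H^2(X)$. By Lefschetz duality it is enough to show that $\phi\smile x\smile u=0$ for each nonzero $u\in H^1(X,\partial X)$. The image of $u$ in $H^1(X)$ kills $\mu$, and it is nonzero because $\partial X$ is connected. After rescaling $u$, this image is $x$. Then $x\smile u=u\smile u$, which vanishes because $u\smile u=-u\smile u$ and $p$ is odd.

A $K(G,1)$ is obtained from $X$ by attaching cells of dimension at least 3, so $\phi\smile x$ vanishes in $H^2(G)$ as well. This means that there is a function $b\colon G\to\Z_p$ with
$$b(ac)=b(a)+b(c)+\phi(a)x(c)\qquad\mbox{for all } a,c\in G.$$
(This is the familiar lift of $(\phi,x)$ to the Heisenberg group; see [D].) The last term is zero when $a\in G_0$, and also when $c=\mu$. So $b$ is a homomorphism on $G_0$ and $b(\mu^p)=p\,b(\mu)=0$. In other words, $b$ restricts to an element of $H^1(M)$.

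For $a\in G_0$, apply $b$ to both sides of $\mu\cdot a=(\mu a\mu^{-1})\cdot\mu$:
$$b(\mu)+b(a)+x(a)=b(\mu a\mu^{-1})+b(\mu).$$
By $(*)$, this gives $x(a)=0$. Thus $x$ kills both $G_0$ and $\mu$, so $x=0$, a contradiction. \hfill$\Box$

\medskip\noindent
{\sc Remark 2.2.} The oddness of $p$ enters only through $u\smile u=0$. It is necessary, since $S^2\times S^1$ is 2-periodic [P-S, Remark 2.12].

\end{document}
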